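\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,allcolors=teal]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\fr}{frac}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\pair}{\textsc{pair}}
\newcommand{\pool}{\textsc{pool}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Correlated Rounding for Laminar Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

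\maketitle

\begin{abstract}
A \emph{correlated rounding scheme} uses a single random seed to turn every point of a polytope into a feasible set with the prescribed marginals. Its \emph{stretch} bounds the expected difference between two outputs in terms of the $\ell_1$ distance between the inputs. Constant stretch was recently achieved for a single capacity constraint. We settle the problem for arbitrary hierarchies of capacity constraints, that is, for laminar matroids: in rank $r$, the optimal worst-case stretch is $\Theta(\log r)$. The upper bound is attained by an efficient algorithm and depends on neither the number of elements nor the depth of the hierarchy. We also show that the classical approach, which rounds every set in the hierarchy to its floor or ceiling, forces stretch $\Omega(\sqrt n)$ on $n$ elements.
\end{abstract}

\section{Introduction}

\emph{Correlated rounding} is the task of sampling from many fractional solutions at once, in such a way that similar solutions yield similar samples. Survey statisticians have long used it to retain respondents when selection probabilities are revised~\cite{Key51}. In computer science it underlies similarity search~\cite{Bro97}, approximation algorithms for labeling problems~\cite{KT02,Chen17}, and online algorithms that pay for each change to their solution~\cite{Naor26}.

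A scheme has \emph{stretch} $\alpha$ if the sets it produces for $x$ and $y$ differ in at most $\alpha\norm{x-y}_1$ elements in expectation. For choosing one element, the optimal stretch is $2$~\cite{KT02,Bav20}. For choosing $r$ elements out of $n$, \citet{Chen17} obtained stretch $O(\log n)$. \citet{Naor26} improved this to $O(\log r)$, treated partition matroids as well, and asked whether the logarithm is inherent. For a single capacity it is not: the sampler of \citet{AHM26}, together with a covariance bound of \citet{CC26}, has stretch $6$.

\paragraph{The problem: Nested capacities.}
Capacities often come in hierarchies. A sample may be limited in each district, in each region and overall; a cache may be limited for each process, for each user and in total. Constraints of this form define a \emph{laminar matroid}. Rounding a single point under them is routine. Whether all points can be rounded together with constant stretch, or even with polylogarithmic stretch, is left open by the work above, and we know of no published bound for this class.

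\paragraph{Technical challenge and our results.}
The usual way to respect a hierarchy is to round the total of each of its sets to the floor or the ceiling. We begin by analyzing this method (\Cref{sec:fixed}). Its stretch is at most proportional to the depth of the hierarchy, and for deep hierarchies the guarantee itself is the obstacle: every scheme that rounds all prefixes of an $n$-element list to their floors or ceilings has stretch $\Omega(\sqrt n)$ (\Cref{prop:floor}).

Next, we give an algorithm that avoids this obstacle (\Cref{sec:upper}). It rounds along a different tree, which is shallow, depends on the input, and contains only a few sets of the original hierarchy. The tree is chosen so that each omitted constraint is protected by a tighter one. Since the tree moves with the input, the main difficulty is to keep its movement from showing in the output. Some of its changes take place only when the part being moved has an integral total, and these turn out to be invisible. The others are governed by shared random orders, which make a change to a large part of the tree correspondingly rare. The result is stretch $O(\log r)$ for every laminar matroid of rank $r\ge2$ (\Cref{thm:upper}).

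Finally, we prove that this is optimal (\Cref{sec:lower}). There are laminar matroids of rank $r$, with at most $3r/2$ elements, on which every scheme has stretch $\Omega(\log r)$ (\Cref{thm:lower}). The logarithm that can be removed for one capacity is therefore inherent once capacities are nested.

\paragraph{Related work.}
The closest work is that of \citet{Chen17}, \citet{Naor26}, \citet{AHM26} and \citet{CC26}, described above. Our basic rounding step is \emph{pivotal sampling}~\cite{DT98,Sri01}. \citet{Chen17} run it on a fixed balanced tree, and our \Cref{lem:fixed} adapts their bound to other trees. From \citet{Naor26} we take two devices: collapsing a set of small total weight to one representative, and randomizing the threshold for ``small.'' Fixing the number of selected elements in each class, and then filling these places using a shared random order, is also how \citet{HPST24} keep samples of overlapping populations consistent. Our random orders come from exponential clocks, a standard weighted form of min-wise hashing~\cite{Bro97,BNS13}.

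Floor-and-ceiling rounding of a single point under laminar constraints is classical~\cite{GKPS06,BCKM13}, as is rounding a single point in a general matroid~\cite{CVZ10}. These methods do not couple different inputs. Our decomposition of the hierarchy resembles top trees~\cite{AHLT05}, balanced at random in the manner of treaps~\cite{SA96}. The local step of our lower bound is a relative of the integrality gap for multiway cut with three terminals~\cite{CKR00}.

\section{Model}

Let $E$ be a set of $n$ elements. A family $\lam$ of nonempty subsets of $E$ is \emph{laminar} if any two of its members are nested or disjoint. Each $A\in\lam$ has a nonnegative integer \emph{capacity} $c_A$. A set $S\subseteq E$ is \emph{independent} if $|S\cap A|\le c_A$ for all $A\in\lam$. The \emph{rank} $r$ is the largest size of an independent set; we assume that $r\ge1$.

For $x,y\in\mathbb R^E$ and $G\subseteq E$, we call $x(G)=\sum_{e\in G}x_e$ the \emph{mass} of $G$, and we write $\norm{x-y}_G=\sum_{e\in G}|x_e-y_e|$. We also write $\fr(t)=t-\floor t$. It is standard that the convex hull of the indicator vectors of independent sets is
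\[
P=\set{x\in[0,1]^E:\ x(A)\le c_A\text{ for all }A\in\lam}.
\]
The \emph{base polytope} is the face of $P$ on which $x(E)=r$. The \emph{slack} of $A\in\lam$ is $s_x(A)=c_A-x(A)$ at a point $x$, and $s_S(A)=c_A-|S\cap A|$ for a set $S$.

\textbf{Desired Properties.}
A \emph{correlated rounding scheme with stretch $\alpha$} is a family of random sets $(S(x))_{x\in P}$, defined on one probability space, that satisfies the following for all $x,y\in P$.
\begin{itemize}
\item \emph{Feasibility:} $S(x)$ is independent and has size $\floor{x(E)}$ or $\ceil{x(E)}$.
\item \emph{Exact marginals:} $\Pr[e\in S(x)]=x_e$ for all $e\in E$.
\item \emph{Stability:} $\E|S(x)\sd S(y)|\le\alpha\norm{x-y}_1$.
\end{itemize}
A scheme for the base polytope is defined in the same way. Our upper bound holds on all of $P$, and our lower bound holds already on the base polytope. By the triangle inequality, stability can be checked separately on the parts of any subdivision of the segment from $x$ to $y$.

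\textbf{Shared Random Orders.}
\emph{Clocks} for a set $G$ are independent exponential random variables $(\eta_e)_{e\in G}$ of rate one. If $x(G)>0$, the \emph{winner} of $G$ under $x$ is the element that minimizes $\eta_e/x_e$ among those with $x_e>0$. The following facts are well known; we prove them in \Cref{app:clocks} for completeness.

\begin{lemma}\label{lem:clocks}
Suppose $x(G),y(G)>0$. An element $e\in G$ is the winner under $x$ with probability $x_e/x(G)$. If the same clocks are used for $x$ and $y$, the winners differ with probability at most $\norm{x-y}_G/\max(x(G),y(G))$.
\end{lemma}

\section{Rounding Along a Fixed Tree}\label{sec:fixed}

We first set the capacities aside and describe the subroutine on which our algorithm rests. A \emph{merge tree} is a rooted tree whose vertices, called \emph{groups}, are labeled by possibly empty subsets of $E$. The root is labeled by $E$. Each group is either a \emph{pair}, whose set is the disjoint union of the sets of its two ordered children, or a leaf, which we call a \emph{pool}. We use the same letter for a group and its set. A vector $x\in[0,1]^E$ is \emph{admissible} for the tree if every pool has mass at most $1$.

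\Cref{alg:round} passes integer counts $N(g)$ down the tree. It uses a uniform variable $U_0\in(0,1)$, a uniform variable $U_g\in(0,1)$ for each pair, and clocks for each pool, all independent. We call these the \emph{rounding variables}. When exactly one child of a pair has to be rounded up, the first child is chosen with probability
\[
\pi(f_1,f_2)=
\begin{cases}
f_1/(f_1+f_2)&\text{if }f_1+f_2\le1,\\
(1-f_2)/(2-f_1-f_2)&\text{if }f_1+f_2\ge1,
\end{cases}
\]
where $f_1,f_2$ are the fractional parts of the two masses. The values at $(0,0)$ and $(1,1)$ will never matter.

\begin{algorithm}[t]
\caption{Pivotal sampling along a merge tree}\label{alg:round}
\hspace*{\algorithmicindent}\textbf{Input} Merge tree and admissible vector $x$\\
\hspace*{\algorithmicindent}\textbf{Output} Set $S\subseteq E$
\begin{algorithmic}[1]
\State $N(E)\gets\floor{x(E)}+\mathbb I[U_0<\fr(x(E))]$
\For{each pair $g$ with children $g_1,g_2$, from the root downward}
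  \State $k_i\gets\floor{x(g_i)}$ and $f_i\gets x(g_i)-k_i$ for $i=1,2$
  \State $b\gets N(g)-k_1-k_2$
  \If{$b\ne1$} $(b_1,b_2)\gets(b/2,b/2)$
  \ElsIf{$U_g<\pi(f_1,f_2)$} $(b_1,b_2)\gets(1,0)$
  \Else{} $(b_1,b_2)\gets(0,1)$
  \EndIf
  \State $N(g_i)\gets k_i+b_i$ for $i=1,2$
\EndFor
\State \Return the set of winners of the pools $g$ with $N(g)=1$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fixed}
Fix a merge tree, and let $h(e)$ be the number of groups that contain $e$. Let $S$ and $S'$ be the outputs of \Cref{alg:round} on admissible vectors $x$ and $y$, using the same rounding variables. Then:
\begin{enumerate}
\item[(i)] $|S\cap g|=N(g)\in\set{\floor{x(g)},\ceil{x(g)}}$ for every group $g$, and $\Pr[e\in S]=x_e$ for all $e$;
\item[(ii)] $\E|S\sd S'|\le\sum_e(1+2h(e))\,|x_e-y_e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction from the root that $N(g)$ is the floor or ceiling of $x(g)$ and has mean $x(g)$. At a pair, let $f=f_1+f_2$. If $f\le1$, then $b\in\set{0,1}$ and $\Pr[b=1]=f$. Otherwise $b\in\set{1,2}$ and $\Pr[b=1]=2-f$. In both cases the definition of $\pi$ gives $\Pr[b_i=1]=f_i$, and $b_i$ is always $0$ when $f_i=0$. This completes the induction. In particular, a pool has count $1$ with probability equal to its mass and count $0$ otherwise, so (i) follows from \Cref{lem:clocks}.

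For (ii), cut the segment from $x$ to $y$ wherever a group whose mass is not constant has integral mass. It suffices to treat one part, whose endpoints we again call $x$ and $y$. Let $k_g$ be the floor of the mass of $g$ at the midpoint. Then $x(g),y(g)\in[k_g,k_g+1]$, and $k_g-k_{g_1}-k_{g_2}\in\set{0,1}$ at every pair.

Lines 3--8 give the same counts if we use $k_i=k_{g_i}$ in place of the floors. Indeed, this is a change only if some $f_i$ becomes $1$, and then the rule still gives $g_i$ the count $k_i+1$, because $b\ge1$, $\pi(1,f_2)=1$ for $f_2<1$, and $\pi(f_1,1)=0$ for $f_1<1$, while $b=2$ if $f_1=f_2=1$. The same holds for line 1. We use these common values of $k_i$ in both runs, and mark the quantities for $y$ with primes.

Let $\Delta(g)=\E|N(g)-N'(g)|$, so that $\Delta(E)=|x(E)-y(E)|$. We claim that at every pair
\begin{equation}\label{eq:pair}
\Delta(g_1)+\Delta(g_2)\le\Delta(g)+2\norm{x-y}_g .
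\end{equation}
Suppose that $k_g=k_1+k_2$, so that $b,b'\in\set{0,1}$. If $b\ne b'$, the runs differ by one in exactly one child. If $b=b'=0$, they agree. If $b=b'=1$, they differ in both children when $U_g$ lies between $\pi$ and $\pi'$, and agree otherwise. The event $b=b'=1$ is independent of $U_g$ and has probability at most $\min(f,f')$. When $f,f'>0$,
\[
|\pi-\pi'|=\frac{|f_1f_2'-f_1'f_2|}{ff'}\le\frac{\max_i|f_i-f_i'|}{\max(f,f')}\le\frac{\norm{x-y}_g}{\max(f,f')},
\]
where the first inequality uses $f_1f_2'-f_1'f_2=f_1(f_2'-f_2)-f_2(f_1'-f_1)$ and the symmetric identity. This proves \eqref{eq:pair}. The case $k_g=k_1+k_2+1$ is the same after replacing each $f_i$ by $1-f_i$ and each $b_i$ by $1-b_i$.

At a pool $g$, both counts equal $1$ with probability at most $\min(x(g),y(g))$, independently of the clocks. Hence \Cref{lem:clocks} gives $\E|(S\sd S')\cap g|\le\Delta(g)+2\norm{x-y}_g$. Adding these inequalities over all groups proves (ii).
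\end{proof}

If every set of $\lam$ is a group, the output is independent. But then the merge tree is at least as deep as the hierarchy. One may hope that a better analysis, or a different way of rounding to floors and ceilings, would remove the dependence on depth. This is not the case, even for a chain.

\begin{proposition}\label{prop:floor}
Let $n=m^2$ with $m\ge2$. Suppose that random sets $(S(x))_{x\in[0,1]^n}$ round every prefix to its floor or ceiling, that is, $|S(x)\cap[j]|\in\set{\floor{x([j])},\ceil{x([j])}}$ for all $x$ and $j$. If they satisfy stability with stretch $\alpha$, then $\alpha\ge(m-1)/3$.
\end{proposition}

The proof is given in \Cref{app:floor}.

\section{Logarithmic Stretch}\label{sec:upper}

We now put the capacities back. It is convenient to normalize the instance. Add sets to $\lam$ until it forms a tree with root $E$, whose leaves are the singletons and whose other members have two children each. We call its members \emph{nodes}. Give each node the minimum of $r$ and the original capacities of the original sets containing it. This changes neither the independent sets nor $P$, and it ensures that $c_A\le c_B$ whenever $A\subseteq B$.

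\subsection{Chains}

To explain the idea, suppose first that the only constraints form a chain. We need not round all of them to floors and ceilings. It is enough to do so for a constraint of smallest slack, and to ensure that it still has the smallest slack after rounding.

This can be arranged recursively. Suppose we have done it for the lower and the upper half of the chain, with tightest constraints $p_1\subset p_2$. Let $M=p_2\setminus p_1$ and $\gamma=c_{p_2}-c_{p_1}$. Then
\begin{equation}\label{eq:slack}
s_x(p_1)-s_x(p_2)=x(M)-\gamma
\qquad\text{and}\qquad
s_S(p_1)-s_S(p_2)=|S\cap M|-\gamma .
\end{equation}
Since $\gamma$ is an integer, making $M$ a group preserves the weak order of the two slacks. We can then forget the looser constraint, and merge $M$ with the group on the far side of that constraint. Which way $M$ goes depends on $x$. However, it switches only when $x(M)=\gamma$, and a group of integral mass has no effect on the rounding of its neighbors. Halving the chain repeatedly gives a merge tree of logarithmic depth whose changes cost nothing.

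\subsection{General Laminar Instances}

For a general hierarchy, we have to decide how to cut it into chains and where to split each chain. Splitting by the number of elements would lead to a bound in terms of $n$. To get a bound in terms of $r$ we split by mass, using clocks so that the choice is stable.

\textbf{Pieces.}
There are two kinds of pieces. A \emph{node piece} $[v]$ is given by a node $v$, and its elements are those of $v$. A \emph{path piece} $[u,v]$ is given by nodes $u\subsetneq v$, and its elements are those of $v\setminus u$. The \emph{spine} of $[u,v]$ is the chain of nodes $w$ with $u\subsetneq w\subseteq v$. The \emph{side} of a spine node is its child that does not contain $u$. The sides partition $v\setminus u$. We use the same letter for a piece and its set of elements.

A piece can be \emph{split} at one of its elements $e$ as follows.
\begin{itemize}
\item A node piece $[v]$ with $|v|>1$ splits into $[\set e]$ and $[\set e,v]$.
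\item For a path piece $[u,v]$, let $w$ be the spine node whose side $B$ contains $e$, and let $w^-$ be the other child of $w$. The piece splits into $[u,w^-]$, $[B]$ and $[w,v]$, where the first is omitted if $w^-=u$ and the last is omitted if $w=v$.
\end{itemize}

\textbf{Plans.}
A \emph{plan} $\D$ starts from $[E]$ and, recursively, either splits each piece or declares it \emph{terminal}. Singleton node pieces are always terminal. Along a branch of a plan, the element sets shrink strictly, except when a path piece with one side turns into a node piece. Thus plans are finite and no piece occurs twice. Let $d_\D(e)$ be the number of pieces of $\D$ that contain $e$. A plan is \emph{light} for $x$ if all its terminal pieces, other than singleton node pieces, have mass less than $1$.

The random seed contains, for every possible piece $G$, a threshold $\tau_G$ uniform in $[1/4,1/2]$ and clocks for $G$. All of these are independent of one another and of the rounding variables. The plan $\D(x)$ declares $G$ terminal if $x(G)\le\tau_G$ or $G$ is a singleton node piece. Otherwise it splits $G$ at its winner under $x$. Clearly $\D(x)$ is light for $x$.

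\textbf{From a Plan to a Merge Tree.}
\Cref{alg:build} turns a plan into a merge tree. A node piece $[v]$ returns one group with set $v$. A path piece $[u,v]$ returns a \emph{summary} $(p,L,R)$, in which $p$ is a spine node of smallest slack, and $L$ and $R$ are groups with sets $p\setminus u$ and $v\setminus p$. Every occurrence of \pair{} or \pool{}, in every call made for a given piece, has its own rounding variables in the seed. We write $S(x,\D)$ for the result of running \Cref{alg:round} on $x$ and the tree built from $\D$ and $x$. Our scheme is
\[
S(x)=S(x,\D(x)).
\]

\begin{algorithm}[t]
\caption{Building the merge tree}\label{alg:build}
\hspace*{\algorithmicindent}\textbf{Input} Point $x\in P$ and a plan $\D$ that is light for $x$\\
\hspace*{\algorithmicindent}\textbf{Output} The merge tree with root \textsc{Build}$([E])$
\begin{algorithmic}[1]
\Function{Build}{$[v]$}
  \If{$[v]$ is terminal} \Return $\pool(v)$ \EndIf
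  \State Let $e$ be the element at which $[v]$ is split
  \State $g\gets$ \Call{Build}{$[\set e]$} and $(p,L,R)\gets$ \Call{Build}{$[\set e,v]$}
  \State \Return $\pair(\pair(g,L),R)$
\EndFunction
\Function{Build}{$[u,v]$}
  \If{$[u,v]$ is terminal}
    \State Let $p$ be the largest spine node among those of minimum capacity
    \State \Return $(p,\pool(p\setminus u),\pool(v\setminus p))$
  \EndIf
  \State Let $w$, $w^-$ and $B$ be as in the split of $[u,v]$
  \State $\Sigma\gets(w,$ \Call{Build}{$[B]$}$,\pool(\emptyset))$ \Comment{a summary of $[w^-,w]$}
  \If{$w^-\ne u$} $\Sigma\gets$ \textsc{Join}$($\Call{Build}{$[u,w^-]$}$,\Sigma)$ \EndIf
  \If{$w\ne v$} $\Sigma\gets$ \textsc{Join}$(\Sigma,$ \Call{Build}{$[w,v]$}$)$ \EndIf
  \State \Return $\Sigma$
\EndFunction
\Function{Join}{$(p_1,L_1,R_1),(p_2,L_2,R_2)$}
  \State $M\gets\pair(R_1,L_2)$ \Comment{its set is $p_2\setminus p_1$}
  \If{$s_x(p_1)\le s_x(p_2)$} \Return $(p_1,L_1,\pair(M,R_2))$
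  \Else{} \Return $(p_2,\pair(L_1,M),R_2)$
  \EndIf
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every laminar matroid of rank $r$, the map $x\mapsto S(x)$ is a correlated rounding scheme for $P$ with stretch $O(\log(r+1))$. Given the normalized tree, it can be evaluated with $O(n\log(r+1))$ arithmetic operations and seed lookups in expectation.
\end{theorem}

The proof uses four lemmas. The first three concern arbitrary light plans. In the first two, we allow \textsc{Join} to resolve a tie $s_x(p_1)=s_x(p_2)$ in either direction.

\begin{lemma}\label{lem:feasible}
If $\D$ is light for $x\in P$, then $x$ is admissible for the tree built by \Cref{alg:build}, every summary $(p,L,R)$ has a node $p$ of smallest slack on its spine, and $S=S(x,\D)$ is independent.
\end{lemma}

\begin{proof}
Admissibility holds because every pool is empty or is contained in a terminal piece. We next show that every summary satisfies
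\begin{equation}\label{eq:invariant}
s_x(w)\ge s_x(p)\quad\text{and}\quad s_S(w)\ge s_S(p)\qquad\text{for all nodes $w$ on its spine.}
\end{equation}
Consider a terminal path piece. A spine node $w\subseteq p$ has the same capacity as $p$, so both inequalities hold. A spine node $w\supsetneq p$ has $c_w\ge c_p+1$, and $w\setminus p$ lies in a single pool. Thus $x(w\setminus p)\le1$ and $|S\cap(w\setminus p)|\le1$, and again both hold. The summary of $[w^-,w]$ has only one spine node. In a \textsc{Join}, the set $M$ is a group, so by \eqref{eq:slack} and \Cref{lem:fixed}(i), the node that is kept has weakly smaller slack than the other, both at $x$ and for $S$. This proves \eqref{eq:invariant}.

Now we show by induction on the plan that $S$ respects the capacity of every node contained in a piece. Note that a node contained in a path piece lies inside one of its sides. Hence a node $A$ contained in a terminal piece lies inside one pool, and $|S\cap A|\le1$. If $c_A=0$, then $x(A)=0$, and no element of $A$ is a winner. For a path piece that is split, every node contained in it is contained in a subpiece. For a node piece $[v]$ split at $e$, the only remaining nodes are those on the spine of $[\set e,v]$. The node $p$ of its summary is the set of the group $\pair(g,L)$, so $|S\cap p|\le\ceil{x(p)}\le c_p$. By \eqref{eq:invariant}, all spine nodes then have nonnegative slack.
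\end{proof}

To compare two plans, call the root piece \emph{common}, and call the subpieces of a common piece common if both plans split it at the same element. A \emph{conflict} is a common piece that is terminal in exactly one plan, or that the two plans split at different elements. Every element lies either in a conflict or in a common piece that is terminal in both plans.

\begin{lemma}\label{lem:local}
Fix $x\in P$, the rounding variables, and two plans that are light for $x$. However ties are resolved in the two runs, their outputs agree outside the conflicts. In particular, $S(x,\D)$ does not depend on how ties are resolved.
\end{lemma}

\begin{proof}
Call $N(g)-\floor{x(g)}$ the \emph{bit} of a group $g$. At a pair, the bits of the children are determined by the bit of the pair, the variable $U_g$, and the fractional parts of the children's masses.

Let $(p,L,R)$ be a summary of $[u,v]$. By \Cref{lem:feasible}, $s_x(p)$ is the smallest slack on the spine, so it depends only on $u$, $v$ and $x$. Since $c_p$ is an integer, the same is true of
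\[
\fr(x(L))=\fr(-s_x(p)-x(u))\qquad\text{and}\qquad\fr(x(R))=\fr(x(v)+s_x(p)).
\]
Thus neither these fractional parts nor the comparisons made by \textsc{Join} depend on how the subpieces were built.

Suppose a \textsc{Join} has a tie. Then $x(M)$ is an integer by \eqref{eq:slack}. A pair with a child of integral mass gives that child the bit $0$ and passes its own bit to the other child. So in both branches of \textsc{Join}, the group $M$ receives the bit $0$, the group $L_1$ receives the bit of the first returned group, and $R_2$ receives the bit of the second.

It follows by induction down the plan that the groups returned by each common piece receive the same bits in both runs. If such a piece is terminal in both plans, it has the same pools, counts and clocks in both runs, so the same elements are selected from it.
\end{proof}

\begin{lemma}\label{lem:plan}
If a fixed plan $\D$ is light for both $x,y\in P$, then
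\[
\E|S(x,\D)\sd S(y,\D)|\le\sum_e(1+8d_\D(e))\,|x_e-y_e| .
\]
\end{lemma}

\begin{proof}
The plan is light at every point $z$ of the segment from $x$ to $y$. For nodes $A$ and $B$, the difference $s_z(A)-s_z(B)$ is affine in $z$. Cut the segment at the zeros of those differences that are not constant on it. On each part, consider the merge tree built at the midpoint. Every comparison that produced it holds weakly at both endpoints, and the pools do not depend on $z$. Hence, with a suitable resolution of ties, this tree is also built at both endpoints, and by \Cref{lem:local} we may use it there. A piece creates at most four groups containing any given element, namely two in each \textsc{Join}. Therefore $h(e)\le4d_\D(e)$, and \Cref{lem:fixed}(ii) gives the bound on each part.
\end{proof}

\begin{lemma}\label{lem:depth}
For all $x\in P$ and $e\in E$, we have $\E[d_{\D(x)}(e)]\le H:=1+192\ceil{\log_{16/15}(4r)}$.
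\end{lemma}

The reason is that the mass of the piece containing $e$ has a constant chance of shrinking by a constant factor in every three steps. The details are in \Cref{app:depth}.

\begin{proof}[Proof of \Cref{thm:upper}]
Conditional on the plan, feasibility and exact marginals follow from \Cref{lem:fixed}(i) and \Cref{lem:feasible}.

For stability, we may assume that $\norm{x-y}_1\le1/4$. Let $\D=\D(x)$ and $\D'=\D(y)$. A terminal piece of $\D$ that is not a singleton node piece has mass at most $1/2$ under $x$, and so at most $3/4$ under $y$. Thus $\D$ is light for $y$ as well, and
\[
|S(x)\sd S(y)|\le|S(x,\D)\sd S(y,\D)|+|S(y,\D)\sd S(y,\D')| .
\]
The plan is independent of the rounding variables. By \Cref{lem:plan,lem:depth}, the first term therefore has expectation at most $(1+8H)\norm{x-y}_1$.

By \Cref{lem:local}, the second term counts only elements of conflicts. In either run, a common piece $G$ is the union of at most two groups, so at most $y(G)+2$ of its elements are selected. A conflict $G$ thus contributes at most $2y(G)+4$. Whether $G$ is common is determined by the thresholds and clocks of other pieces. Given that it is common, it can be a conflict in two ways.
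\begin{itemize}
\item The threshold $\tau_G$ separates $x(G)$ from $y(G)$. This has probability at most $4\norm{x-y}_G$ and requires $y(G)\le3/4$. The expected contribution is at most $22\norm{x-y}_G$.
\item Both masses exceed $\tau_G$ and the winners differ. This requires $y(G)>1/4$, and by \Cref{lem:clocks} it has probability at most $\norm{x-y}_G/y(G)$. The expected contribution is at most $18\norm{x-y}_G$.
\end{itemize}
Every common piece belongs to $\D$, so the second term has expectation at most
\[
40\sum_G\Pr[G\in\D]\,\norm{x-y}_G=40\sum_e\E[d_\D(e)]\,|x_e-y_e|\le40H\norm{x-y}_1 .
\]
The stretch is at most $1+48H$.

For the running time, the masses of all nodes can be computed in $O(n)$ operations. A piece with $k$ elements has a spine of length at most $k$ and is processed in $O(k)$ operations. The total is $O(\sum_ed_\D(e))$, whose expectation is $O(nH)$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

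Our lower bound starts from a local obstruction. Suppose that a tight constraint is shared by three subtrees, and that the slack of each subtree must be rounded to $0$ or $1$. The three rounded slacks cannot each depend only on the corresponding fractional slack while their sum stays fixed. So a change inside one subtree must sometimes disturb the selection outside it. We make this happen at all levels of a ternary tree simultaneously, by making the slack at each level tiny compared with the slack one level below.

\begin{theorem}\label{thm:lower}
For every $r\ge3$, there is a laminar matroid of rank $r$ with at most $3r/2$ elements such that every correlated rounding scheme for its base polytope has stretch at least $\floor{\log_3r}/10$.
\end{theorem}

\begin{proof}
It suffices to treat $r=3^D$, as other ranks are obtained by adding unconstrained elements. The elements are the vertices of the complete ternary tree of depth $D$, whose root has depth $0$. Let $T_v$ consist of $v$ and its descendants, and let the capacity of $T_v$ be its number of leaves. The rank is $3^D$, and there are $(3^{D+1}-1)/2$ elements. Fix a scheme with finite stretch $\alpha$.

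A point $x$ of the base polytope is determined by its slacks $\sigma_v=s_x(T_v)$. We have $\sigma_{\mathrm{root}}=0$, $x_v=1-\sigma_v$ at a leaf, and $x_v=\sum_c\sigma_c-\sigma_v$ at any other vertex, where $c$ ranges over the children of $v$. For the output $S$, let $Z_v=s_S(T_v)$ and $X_v=\mathbb I[v\in S]$. Then $Z_v$ is a nonnegative integer with mean $\sigma_v$, and at every vertex that is not a leaf,
\begin{equation}\label{eq:conserve}
Z_v=\textstyle\sum_cZ_c-X_v .
\end{equation}

\emph{The hard distribution.}
Let $K\ge4$ be an integer, which will tend to infinity, and let $\varepsilon=1/(9K^{2D})$. Call an integer vector $m$, indexed by the vertices other than the root, \emph{valid} if $K^{2j}/2\le m_u\le3K^{2j}$ whenever $u$ has depth $j$. For valid $m$, the slacks $\sigma=\varepsilon m$ give coordinates in $[0,1]$, and hence a point of the base polytope. Write $S(m)$ for the output at this point. From now on, $m$ is random with independent coordinates, and $m_u$ is uniform in $\set{K^{2j}+1,\dots,2K^{2j}}$ at depth $j$.

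For a leaf $a$, let $\chi_a$ be the indicator vector of the path from the root to $a$, with the root omitted. Adding $\chi_a$ to $m$ moves mass $\varepsilon$ from $a$ to the root and changes no other coordinate of $x$. For $0\le j<D$, let $F_j(a)=T_v\setminus T_{v'}$, where $v$ and $v'$ are the ancestors of $a$ at depths $j$ and $j+1$. Define
\[
\kappa_j=\E\big|(S(m)\sd S(m+\chi_a))\cap F_j(a)\big| ,
\]
where $a$ is a uniformly random leaf. The sets $F_j(a)$ are disjoint, so
\begin{equation}\label{eq:sum}
\textstyle\sum_{j=0}^{D-1}\kappa_j\le2\alpha\varepsilon .
\end{equation}
We now bound each $\kappa_j$ from below.

\emph{Four points.}
Fix $j$. Choose a uniformly random vertex $v$ at depth $j$, label its children $v_1,v_2,v_3$ in random order, and choose a uniformly random leaf $a_i$ in each $T_{v_i}$. Each $a_i$ is then a uniformly random leaf of the whole tree, independent of $m$. Write $\chi_i=\chi_{a_i}$ and $t=K^{2j+1}$, and consider the points
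\[
O=m,\qquad A=m+t(\chi_1-\chi_2),\qquad B=m+t(\chi_3-\chi_1),\qquad C=m+t(\chi_3-\chi_2).
\]
Each of the five pairs $OA$, $BC$, $OB$, $AC$ and $OC$ differs by $t(\chi_i-\chi_{i'})$ for some $i\ne i'$. Join it by a walk of $2t$ steps that alternately adds $\chi_i$ and subtracts $\chi_{i'}$.

Every step joins $m+w$ to $m+w+\chi_l$ for some $l$, where $w=t_1\chi_1+t_2\chi_2+t_3\chi_3$ with $t_1+t_2+t_3=0$ and $|t_1|,|t_2|,|t_3|\le t$. The vector $w$ vanishes at depths up to $j$. It has at most $3D$ nonzero entries, and an entry at depth $j'>j$ has absolute value at most $K^{2j'}/K$. Consequently, all these points are valid. Moreover, given the leaves, the distribution of $m+w$ is within total variation distance $3D/K$ of that of $m$. Since a step changes at most $2\alpha\varepsilon$ elements in expectation over the seed, the expected number of elements that it changes in $F_j(a_l)$ is at most
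\[
\kappa=\kappa_j+6\alpha\varepsilon D/K .
\]

If a walk uses $\chi_i$ and $\chi_{i'}$, and $i''$ is the third index, then both $F_j(a_i)$ and $F_j(a_{i'})$ contain $\set v\cup T_{v_{i''}}$. The outputs at the two ends of the walk therefore differ in at most $2t\kappa$ elements of this set in expectation. Write $Z_i=Z_{v_i}$ and $W=Z_3-X_v$, and use a superscript to indicate the point being rounded. We conclude that each of
\[
W^A-W^O,\qquad W^B-W^C,\qquad Z_2^B-Z_2^O,\qquad Z_2^A-Z_2^C,\qquad Z_1^C-Z_1^O
\]
has expected absolute value at most $2t\kappa$.

\emph{The local obstruction.}
At all four points, $Z_v$ is nonnegative and has mean at most $\rho=2\varepsilon t/K$. By \eqref{eq:conserve}, $Z_1=Z_v-Z_2-W$. Substituting this in $Z_1^A+Z_1^B-Z_1^O-Z_1^C$, and then replacing $Z_1^C$ by $Z_1^O$, gives
\begin{equation}\label{eq:second}
\E|Z_1^A+Z_1^B-2Z_1^O|\le10t\kappa+4\rho .
\end{equation}
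On the other hand, \eqref{eq:conserve} implies $Z_1\le Z_v+1$. Thus $I=\min(Z_1,1)$ satisfies $0\le Z_1-I\le Z_v$. Since $I$ takes only the values $0$ and $1$, we have $|I^A+I^B-2I^O|\ge I^A-I^B$. Hence
\[
\E|Z_1^A+Z_1^B-2Z_1^O|\ge\E[I^A-I^B]-4\rho\ge\E[Z_1^A-Z_1^B]-5\rho=2\varepsilon t-5\rho .
\]
Together with \eqref{eq:second}, this yields $\kappa\ge\varepsilon/5-2\varepsilon/K$, and so
\[
\kappa_j\ge\varepsilon\left(\frac15-\frac{2+6\alpha D}{K}\right).
\]
Summing over $j$, applying \eqref{eq:sum}, dividing by $\varepsilon$ and letting $K\to\infty$ gives $2\alpha\ge D/5$.
\end{proof}

\section{Discussion}

\Cref{thm:upper,thm:lower} determine the cost of stability under nested capacities up to a constant factor. For instance, if selection probabilities follow any sequence that does not depend on the seed, one can maintain a feasible sample with exactly these probabilities while making $O(\log r)$ expected changes per unit of $\ell_1$ movement. The sample is a function of the current probabilities and the seed alone, so parties that share the seed can compute it without communicating.

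Our results also have limitations. First, we have not optimized constants, and those in the two theorems are far apart. Second, we handle upper bounds only. A hierarchy of lower bounds can be treated by rounding the complement, which gives stretch $O(\log n)$. When a hierarchy has bounds of both kinds, however, a path has both a tightest upper bound and a tightest lower bound, and our \textsc{Join} does not protect them simultaneously. We do not know whether polylogarithmic stretch is possible in that setting. Finally, we do not determine the optimal stretch for general matroids. Our upper bound relies on the fact that all constraints along a spine are affected equally by the elements below it, which is special to the laminar case.

\newpage
\appendix

\section{Proof of \Cref{lem:clocks}}\label{app:clocks}

An element $e$ with $x_e,y_e>0$ wins under both vectors exactly when $\eta_i>\eta_e\max(x_i/x_e,y_i/y_e)$ for all $i\in G\setminus\set e$. Integrating over $\eta_e$, this has probability
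\[
\frac1{\sum_{i\in G}\max(x_i/x_e,y_i/y_e)}\ge\frac{\min(x_e,y_e)}{\sum_{i\in G}\max(x_i,y_i)} .
\]
For $y=x$, the left-hand side is $x_e/x(G)$, which proves the first claim. Summing over $e$ shows that the winners differ with probability at most
\[
1-\frac{\sum_{i\in G}\min(x_i,y_i)}{\sum_{i\in G}\max(x_i,y_i)}=\frac{\norm{x-y}_G}{\sum_{i\in G}\max(x_i,y_i)}\le\frac{\norm{x-y}_G}{\max(x(G),y(G))} .\qquad\square
\]

\section{Proof of \Cref{prop:floor}}\label{app:floor}

Divide $[n]$ into $m$ consecutive blocks of length $m$. For $z\in\set{0,1}^m$, let $x^z$ be the vector whose $j$th prefix sum is $y_j=(j+z_i)/2$, where $i$ is the block containing $j$. Let $\tilde x^z$ be the vector whose $j$th prefix sum is $y_j-1/2$. Both lie in $[0,1]^n$, and they differ only in the first coordinate, by $1/2$. Flipping one bit of $z$ moves $x^z$ by at most $1$ in $\ell_1$ distance.

Define
\[
\delta^z_j=|S(x^z)\cap[j]|-|S(\tilde x^z)\cap[j]| .
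\]
Exactly one of $y_j$ and $y_j-1/2$ is an integer, so the rounding guarantee gives $\delta^z_j\in\set{0,1}$. It also gives $|S(x^z)\cap[j]|=\floor{y_j}$ when $\delta^z_j=0$, and $|S(x^z)\cap[j]|=\ceil{y_j}$ when $\delta^z_j=1$. Consequently, if $\delta^z$ has the constant value $b$ on block $i$, then each of the last $m-1$ elements $j$ of that block satisfies
\begin{equation}\label{eq:parity}
j\in S(x^z)\quad\Longleftrightarrow\quad j+z_i+b\text{ is even.}
\end{equation}

Choose $z\in\set{0,1}^m$ and $i\in[m-1]$ uniformly and independently, and let $z'$ be $z$ with bit $i$ flipped. The sequence $\delta^z$ changes value only at elements of $S(x^z)\sd S(\tilde x^z)$, so it changes at most $\alpha/2$ times in expectation. Each change lies in at most two unions of consecutive blocks. Thus $\delta^z$ fails to be constant on the union of blocks $i$ and $i+1$ with probability at most $\alpha/(m-1)$. The same holds for $\delta^{z'}$, because $z'$ is also uniform and independent of $i$.

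Suppose that both sequences are constant there, with values $b$ and $b'$. By \eqref{eq:parity}, the sets $S(x^z)$ and $S(x^{z'})$ differ in at least $m-1$ elements of block $i$ if $b=b'$, and in at least $m-1$ elements of block $i+1$ if $b\ne b'$. Therefore
\[
\alpha\ge\E|S(x^z)\sd S(x^{z'})|\ge(m-1)\left(1-\frac{2\alpha}{m-1}\right)=m-1-2\alpha ,
\]
which gives $\alpha\ge(m-1)/3$. \qed

\section{Proof of \Cref{lem:depth}}\label{app:depth}

Follow the sequence of pieces of $\D(x)$ that contain $e$. Their masses do not increase. Each piece has its own threshold and clocks, so given the past, a piece $G$ that is not terminal is split at an element $a$ with probability $x_a/x(G)$.

Let the current piece have mass $\mu$. Call a piece \emph{good} if it is terminal or has mass at most $15\mu/16$. We claim that a good piece is reached within three steps with probability at least $1/64$. There are three kinds of pieces to consider. In each case we assume that the piece is not already good.

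\emph{(1) A path piece in which the side containing $e$ has mass at most $\mu/2$.}
The other sides have total mass more than $7\mu/16$. Hence either those below the side of $e$ or those above it have total mass $\nu\ge\mu/8$. List these sides starting with the one nearest to $e$. Let $B$ be the last one such that $B$ and the sides after it have total mass at least $\nu/2$. Then the sides up to and including $B$ also have total mass at least $\nu/2$, so the winner lies in one of them with probability at least $1/16$. In that event, the next piece containing $e$ excludes $B$ and all sides after it. Its mass is at most $\mu-\nu/2\le15\mu/16$, so it is good.

\emph{(2) A node piece $[v]$.}
If $x_e>x(v)/2$, then $e$ is the winner with probability more than $1/2$, and the next piece is the terminal piece $[\set e]$. Otherwise, let $A$ be the largest node with $e\in A\subseteq v$ and $x(A)\le x(v)/2$. Its parent is contained in $v$ and has mass more than $x(v)/2$, so it contains the winner $a$ with probability more than $1/2$. In that event either $a=e$, or the side of $[\set a,v]$ that contains $e$ is a subset of $A$. In all cases, with probability at least $1/2$ the next piece is good or of kind (1).

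\emph{(3) A path piece in which the side containing $e$ has mass more than $\mu/2$.}
The winner lies in this side with probability at least $1/2$, and then the next piece is good or of kind (2).

Multiplying these probabilities proves the claim. Thus, in expectation, at most $192$ steps pass until we reach a terminal piece or the mass falls by a factor of $15/16$. The initial mass is at most $r$, and every piece of mass at most $1/4$ is terminal. So at most $\ceil{\log_{16/15}(4r)}$ such phases occur, and the bound follows after counting the initial piece. \qed

\end{document}
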